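# A short proof of Muro's theorem on enhancements of finite triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a basic Frobenius algebra over a perfect field. Muro determined when $\operatorname{proj}\Lambda$ has a dg enhancement and which suspension functors occur. He also proved that the enhancement is unique once the suspension is fixed. The known proofs rest on $A_\infty$-obstruction theory. We give a direct proof. From a presentation of $\Lambda$ we build a free dg algebra with generators in degrees $0,-1,-2$. Inverting one cohomology class gives an enhancement. Uniqueness follows by mapping the generators into any other enhancement.

## 1. Introduction

Everything is linear over a field $k$. Throughout, $\Lambda$ is a finite-dimensional basic Frobenius algebra, $\Lambda^e$ is its enveloping algebra, and $\operatorname{proj}\Lambda$ is the category of finitely generated projective right modules.

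An *enhancement* of a category $\mathcal T$ is a small dg category $\mathcal A$ with an equivalence $D^c(\mathcal A)\simeq\mathcal T$, where $D^c$ denotes the compact objects of the derived category. It is an enhancement of $(\mathcal T,\Sigma)$ if the shift corresponds to $\Sigma$ up to natural isomorphism. Two dg categories are *Morita equivalent* if they are joined by a zigzag of dg functors inducing equivalences on $D^c$.

**Theorem 1** (Muro [M1]). *Let $k$ be perfect and $\mathcal T\simeq\operatorname{proj}\Lambda$.*

1. *$\mathcal T$ has an enhancement if and only if $\Omega^3_{\Lambda^e}(\Lambda)$ is stably isomorphic to an invertible bimodule.*
2. *$(\mathcal T,\Sigma)$ has an enhancement if and only if $\Sigma\cong-\otimes_\Lambda I$ for an invertible bimodule $I$ whose inverse is stably isomorphic to $\Omega^3_{\Lambda^e}(\Lambda)$.*
3. *Any two enhancements of $(\mathcal T,\Sigma)$ are Morita equivalent.*

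### Previous work

The link between suspension and third syzygies goes back to Heller [He]. Amiot [A] and Hanihara [H1] proved the analogue of (1) for ordinary triangulated structures. Keller [K2] proved (3) for connected standard categories over an algebraically closed field.

Muro's proof identifies enhancements with classes of minimal $A_\infty$-structures, using moduli spaces of dg categories and operads. It recognizes the pretriangulated ones by their universal Massey products [M2] and analyses these in the Gerstenhaber algebra of Hochschild cohomology. Finally, it proves a vanishing theorem in the extended Bousfield–Kan spectral sequence of [M3], with an extra argument in characteristic 2. Jasso and Muro [JM] generalized the theorem to $d\mathbb Z$-cluster tilting objects using the same obstruction theory; see also the survey [JKM]. I know of no other proof of the full theorem.

Recently Hanihara [H2] and Tomonaga [To] showed, in much greater generality, that an enhancement is recovered from a connective truncation of finite global dimension. Tomonaga also characterizes these truncations and, for finite categories, describes them as completed deformed derived mesh algebras of Dynkin type. These reconstruction theorems take the connective dg algebra as input, whereas Theorem 1 takes only $(\Lambda,\Sigma)$.

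### What is new

The contribution is a short proof of all of Theorem 1. It uses no $A_\infty$-structures, operads, spectral sequences or operations in Hochschild cohomology, and it has no case distinctions. It uses none of the results above.

The idea is as follows. A presentation of $\Lambda$ defines a free dg algebra $C$, with the generators in degree $0$ and the relations in degree $-1$. The bimodule $H^{-1}C$ is a third syzygy of $\Lambda$. There is no obstruction to mapping $C$ into an enhancement, and the resulting map on $H^{-1}$ is a stable isomorphism. Killing a free summand of $H^{-1}C$ gives a dg algebra whose cohomology is a skew polynomial ring. Inverting its variable gives the enhancement.

The tools are classical. Killing cycles by adjoining variables is Tate's method [Ta]. Lemma 4 uses the standard bimodule resolution of a free algebra [CQ]. Section 4 uses an elementary case of derived localization [BCL]; inverting a periodicity class in this way appears in Booth's work [B]. Lemma 5 and Proposition 6 overlap with [H2, To], and the end of the proof of Proposition 6 is a familiar projectivity test (compare [AR]). We prove all of these in the form needed.

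## 2. Standard facts and a reformulation

Modules are right modules unless stated otherwise, differentials have degree $+1$, and $\otimes=\otimes_k$. For dg modules, $\operatorname{Hom}$ and $\operatorname{End}$ denote complexes. We write $\operatorname{add}X$ for the summands of finite sums of copies of $X$, and
$$\tau X=(\cdots\to X^{-2}\to X^{-1}\to Z^0X\to0).$$

Call a dg algebra $B$ *connective* if $B^i=0$ for $i>0$ and an identification $H^0B=\Lambda$ is given. Morphisms of connective dg algebras are required to induce the identity on $\Lambda$. We use four standard facts.

**(S1)** The algebras $\Lambda$ and $\Lambda^e$ are Frobenius, so their projective and injective modules, of any dimension, coincide. Say that a complex has *finite projective dimension* if it is quasi-isomorphic to a bounded complex of projectives, not necessarily finitely generated. Such complexes form a triangulated subcategory of the derived category, and a module in this subcategory is projective. Two finite-dimensional modules are stably isomorphic if and only if they become isomorphic after adding finite-dimensional projectives.

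**(S2)** Since $\Lambda$ is basic, every autoequivalence of $\operatorname{proj}\Lambda$ fixes the object $\Lambda$ up to isomorphism. Hence an invertible bimodule has a *generator*, meaning an element $t$ that is a basis on each side. We have $ta=\sigma(a)t$ for an automorphism $\sigma$ of $\Lambda$. Two generators differ by a unit of $\Lambda$.

**(S3)** (Derived Morita theory [K1].) Let $G$ be a semi-free dg module over a dg category $\mathcal A$. Then $\operatorname{Hom}(G,-)$ is a triangle equivalence from the thick subcategory of $D(\mathcal A)$ generated by $G$ to $D^c(\operatorname{End}G)$. If that subcategory is $D^c(\mathcal A)$, then $\operatorname{End}G$ is Morita equivalent to $\mathcal A$.

**(S4)** Let $B$ be connective and $X$ a dg $B$-module with no cohomology above degree $n$. Then $X\otimes_B^{\mathbf L}\Lambda$ has none either, and $H^nX\to H^n(X\otimes_B^{\mathbf L}\Lambda)$ is bijective. In particular, $X\otimes_B^{\mathbf L}\Lambda=0$ implies $X=0$ in $D(B)$.

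Define a *model* to be a dg algebra $A$ with an identification $H^0A=\Lambda$ such that $D^c(A)=\operatorname{add}A$. For a model, $H^0\colon D^c(A)\to\operatorname{proj}\Lambda$ is an equivalence. The natural map
$$H^0X\otimes_\Lambda H^{-1}A\longrightarrow H^{-1}X=H^0(X[-1])$$
is bijective for $X=A$, hence for all $X\in D^c(A)$. So $L=H^{-1}A$ is invertible, and $A$ is an enhancement of $(\operatorname{proj}\Lambda,-\otimes_\Lambda L^{-1})$. By (S2), $A\cong A[-1]$ in $D(A)$. Thus $H^*A$ has a unit of degree $-1$, and every generator of $H^{-1}A$ is such a unit.

Conversely, let $\mathcal A$ be an enhancement of $(\operatorname{proj}\Lambda,\Sigma)$, and let $G$ be a semi-free module corresponding to $\Lambda$. By (S3), $A=\operatorname{End}G$ is a model Morita equivalent to $\mathcal A$. Moreover $H^{-1}A\cong\Sigma^{-1}(\Lambda)$ as bimodules, so $\Sigma^{-1}\cong-\otimes_\Lambda H^{-1}A$.

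Theorem 1 therefore follows from the next statement.

**Theorem 2.** *Let $k$ be perfect.*

(a) *If $A$ is a model, then $H^{-1}A$ is stably isomorphic to $\Omega^3_{\Lambda^e}(\Lambda)$.*

(b) *If $L$ is an invertible bimodule stably isomorphic to $\Omega^3_{\Lambda^e}(\Lambda)$, there is a model $A$ with $H^{-1}A\cong L$.*

(c) *Any two models as in (b) are Morita equivalent.*

From now on $k$ is perfect.

## 3. The complex $\Lambda\otimes_B^{\mathbf L}\Lambda$

Let $B$ be connective. Write $b\mapsto\bar b$ for the projection $B\to\Lambda$, and $J$ for its kernel. Choose a semi-free bimodule resolution $R\to B$ and put
$$K(B)=\Lambda\otimes_B^{\mathbf L}\Lambda=\Lambda\otimes_BR\otimes_B\Lambda\ \in D(\Lambda^e).$$
This is functorial in $B$. For a $\Lambda$-module $M$ we have $M\otimes_B^{\mathbf L}\Lambda=M\otimes_\Lambda^{\mathbf L}K(B)$.

Call $B$ *polynomial* if $H^{-1}B$ is invertible and left multiplication by a generator $t$ is a bijection $H^{-n}B\to H^{-n-1}B$ for all $n\ge0$. Equivalently, $H^*B$ is the skew polynomial ring $\Lambda[t;\sigma]$. The choice of generator does not matter. If $A$ is a model, then $\tau A$ is polynomial.

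**Lemma 3.** *Let $B$ be connective.*

(a) *Naturally in $B$, we have $H^0K(B)=\Lambda$, $H^{-1}K(B)=0$ and $H^{-2}K(B)\cong H^{-1}B$ as bimodules.*

(b) *Suppose $H^{-1}B$ is invertible. Then $B$ is polynomial if and only if $H^iK(B)=0$ for all $i<-2$.*

*Proof.* Consider the exact sequence
$$0\to J\otimes_BR\otimes_B\Lambda\to R\otimes_B\Lambda\to K(B)\to0.\tag{1}$$
Its middle term is quasi-isomorphic to $\Lambda$, and its first term is $J\otimes_B^{\mathbf L}\Lambda$. We have $H^iJ=H^iB$ for $i<0$, and $H^iJ=0$ otherwise. By (S4), the first term has no cohomology above degree $-1$, and its $H^{-1}$ is $H^{-1}B$. The long exact sequence gives (a), and also
$$H^{i-1}K(B)\cong H^i(J\otimes_B^{\mathbf L}\Lambda)\qquad(i\le-1).\tag{2}$$

For (b), a cocycle representing a generator $t$ defines a map of right dg modules $B[1]\to J$. By definition, $B$ is polynomial exactly when this is a quasi-isomorphism. By (S4), applied to the cone, this holds exactly when $\Lambda[1]\to J\otimes_B^{\mathbf L}\Lambda$ is a quasi-isomorphism. The latter map is bijective on $H^{-1}$, so (2) proves (b). ∎

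For a free algebra, $K(B)$ is explicit. Suppose that $B$, as a graded algebra, is the tensor algebra on a graded vector space $U$. Define $\partial\colon B\to\Lambda\otimes U\otimes\Lambda$ by
$$\partial(u_1\cdots u_n)=\sum_i\overline{u_1\cdots u_{i-1}}\otimes u_i\otimes\overline{u_{i+1}\cdots u_n}.$$

**Lemma 4.** *In this case $K(B)$ is the complex of free bimodules*
$$\cdots\to F_3\to F_2\to F_1\to F_0,$$
*where $F_n$ lies in degree $-n$, $F_0=\Lambda\otimes\Lambda$, and $F_n=\Lambda\otimes U^{1-n}\otimes\Lambda$ for $n\ge1$. The differential sends $u\in U^0$ to $\bar u\otimes1-1\otimes\bar u$, and $u\in U^{<0}$ to $-\partial(du)$. The isomorphism $H^{-1}B\cong H^{-2}K(B)$ is $[z]\mapsto[\partial z]$.*

*Proof.* Let $\Omega^1_B$ be the kernel of multiplication $B\otimes B\to B$. The map $\delta b=b\otimes1-1\otimes b$ is the universal derivation $B\to\Omega^1_B$, and it commutes with $d$. Since $B$ is free, $\delta$ identifies $\Omega^1_B$ with $B\otimes U\otimes B$ as a graded bimodule.

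Take $R$ to be the cone of $\Omega^1_B\hookrightarrow B\otimes B$. It resolves $B$, and filtering its generators by degree shows that it is semi-free. Tensoring with $\Lambda$ on both sides turns $\delta$ into $\partial$ and gives the stated complex.

Let $z\in B^{-1}$ be a cocycle. Viewed in $R^{-2}$, the element $\delta z$ lifts $\partial z$ and has differential $z\otimes1-1\otimes z$. In $R\otimes_B\Lambda$ this differential becomes $z\otimes1$. So the connecting map of (1) sends $[\partial z]$ to $[z\otimes1]$, as claimed. ∎

## 4. Inverting $t$

Let $B$ be polynomial. Fix a cocycle representing a generator $t$, and denote it also by $t$. Call a dg $B$-module $X$ *periodic* if right multiplication by $t$ is bijective on $H^*X$. Periodic modules form a thick subcategory of $D(B)$. A map between them is a quasi-isomorphism as soon as it is bijective on $H^0$.

Let $e_nB$ be the free dg module on a cocycle $e_n$ of degree $n$. Let $E$ be the mapping telescope of
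$$e_0B\to e_1B\to e_2B\to\cdots,\qquad e_n\mapsto e_{n+1}t.$$
It is semi-free, and as a right $H^*B$-module
$$H^*E=\bigcup_n t^{-n}\Lambda[t;\sigma]=\Lambda[t^{\pm1};\sigma].$$
So $E$ is periodic, and $B=e_0B\to E$ is bijective on cohomology in degrees $\le0$. Put
$$B_t=\operatorname{End}_B(E).$$

**Lemma 5.**

(a) *$H^{\le0}B_t\cong H^*B$ as graded algebras.*

(b) *$H^0\colon\operatorname{add}E\to\operatorname{proj}\Lambda$ is an equivalence. A periodic module $Z$ lies in $\operatorname{add}E\subset D(B)$ if and only if $H^0Z\in\operatorname{proj}\Lambda$.*

(c) *Let $A$ be a model and $\psi\colon B\to\tau A$ a morphism that is bijective on $H^{-1}$. Then $B_t$ is a model Morita equivalent to $A$.*

*Proof.* Let $Z$ be periodic. The transition maps of the inverse system $H^*\operatorname{Hom}_B(e_nB,Z)$ are multiplication by $t$, so they are bijective. By Milnor's exact sequence, evaluation at $e_0$ is a quasi-isomorphism
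$$\operatorname{Hom}_B(E,Z)\longrightarrow Z.\tag{3}$$

(a) Take $Z=E$. For $i\le0$ we get a bijection $H^iB\to H^iB_t$, $b\mapsto\tilde b$, characterized by $\tilde b(e_0)=e_0b$ in $H^*E$. It is multiplicative because $\tilde a\tilde b(e_0)=\tilde a(e_0b)=e_0ab$.

(b) By (3), morphisms $X\to Z$ in $D(B)$ correspond bijectively to $\Lambda$-linear maps $H^0X\to H^0Z$ when $X=E$, and hence when $X\in\operatorname{add}E$. Since idempotents split in $D(B)$, the first claim follows. If $H^0Z\in\operatorname{proj}\Lambda$, choose $X\in\operatorname{add}E$ and an isomorphism $H^0X\cong H^0Z$. It lifts to a map $X\to Z$, which is an isomorphism by periodicity.

(c) The class $\psi(t)$ is a generator of $H^{-1}A$, hence a unit of $H^*A$. So $G=E\otimes_BA$ is a telescope of quasi-isomorphisms $e_nA\to e_{n+1}A$. It is therefore a semi-free $A$-module, and $A=e_0A\to G$ is a quasi-isomorphism.

The map $E\to G$ of periodic $B$-modules is bijective on $H^0$, so it is a quasi-isomorphism. Hence so is the dg algebra map
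$$B_t=\operatorname{End}_B(E)\longrightarrow\operatorname{End}_A(G)=\operatorname{Hom}_B(E,G).$$
By (S3), $B_t$ is Morita equivalent to $A$, through an equivalence $D^c(A)\simeq D^c(B_t)$ sending $A$ to $B_t$. In particular, $B_t$ is a model. ∎

**Proposition 6.** *For polynomial $B$, the dg algebra $B_t$ is a model if and only if $K(B)$ has finite projective dimension over $\Lambda^e$.*

*Proof.* By (S3), $B_t$ is a model exactly when $\operatorname{add}E$ is a triangulated subcategory of $D(B)$. It is closed under shifts by Lemma 5(b). So the question is whether it is closed under fibres, that is, cones shifted by $[-1]$.

First note that for periodic $X$,
$$\tau X\otimes_B^{\mathbf L}\Lambda\cong H^0X\quad\text{in }D(\Lambda).\tag{4}$$
Indeed, as a left $B$-module, $\Lambda$ is the cone of right multiplication by $t$ on $B$. Right multiplication by $t$ on $H^*(\tau X)$ is injective, with cokernel concentrated in degree $0$. So the left side of (4) has cohomology only in degree $0$, where it is $H^0X$ by (S4).

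Now take a morphism in $\operatorname{add}E$, represented by a map of dg modules $f\colon X\to Y$. Put $M=\operatorname{coker}H^0f$. Let $Z$ be the fibre of $f$, and $Z'$ the fibre of $\tau f\colon\tau X\to\tau Y$. Comparing long exact sequences shows that $H^iZ'\to H^iZ$ is bijective for $i\le0$, that $H^1Z'=M$, and that $H^iZ'=0$ for $i>1$. Hence there is a triangle
$$\tau Z\to Z'\to M[-1]\to .$$
Applying $-\otimes_B^{\mathbf L}\Lambda$ and (4) gives a triangle in $D(\Lambda)$
$$H^0Z\to Z'\otimes_B^{\mathbf L}\Lambda\to\bigl(M\otimes_\Lambda^{\mathbf L}K(B)\bigr)[-1]\to .$$
By (4) again, the middle term is the fibre of a map between the projective modules $H^0X$ and $H^0Y$. So it has finite projective dimension. Also, $H^0Z$ is finite-dimensional. By Lemma 5(b) and (S1),
$$Z\in\operatorname{add}E\iff H^0Z\text{ is projective}\iff M\otimes_\Lambda^{\mathbf L}K(B)\text{ has finite projective dimension}.$$
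Every finite-dimensional $M$ arises from some $f$, by Lemma 5(b). So $B_t$ is a model if and only if the last condition holds for all finite-dimensional $M$.

If $K(B)$ has finite projective dimension, the condition holds, because $M\otimes_\Lambda-$ sends projective bimodules to projective modules.

Conversely, suppose it holds for $M=S:=\Lambda/\operatorname{rad}\Lambda$. Then $S\otimes_\Lambda^{\mathbf L}K(B)\otimes_\Lambda^{\mathbf L}S$ has bounded cohomology. By Lemma 3, $K(B)$ has finite-dimensional total cohomology. It therefore has a minimal resolution $P$: a bounded above complex of finite-dimensional projective bimodules with $dP\subset\operatorname{rad}P$. Since $k$ is perfect, $S^e$ is semisimple, so
$$S\otimes_\Lambda P\otimes_\Lambda S=P/\operatorname{rad}P.$$
This complex has zero differential and bounded cohomology. By Nakayama's lemma, $P$ is bounded. ∎

## 5. Proof of Theorem 2

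Choose any finite presentation
$$\Lambda=k\langle v_1,\dots,v_m\rangle/(r_1,\dots,r_s),$$
for example a basis with its multiplication table. Add infinitely many trivial relations $r_i=0$ for $i>s$. Define the connective dg algebra
$$C=k\langle v_1,\dots,v_m,w_1,w_2,\dots\rangle,\qquad|v_i|=0,\quad|w_i|=-1,\quad dw_i=r_i.$$
Put $N=H^{-1}C$. By Lemmas 3(a) and 4, we have $K(C)=(F_2\to F_1\to F_0)$, with $F_2$ free on the $w_i$, and there is an exact sequence of bimodules
$$0\to N\xrightarrow{\ \partial\ }F_2\to F_1\to F_0\to\Lambda\to0.\tag{5}$$
The $w_i$ with $i>s$ map to zero in $F_1$. Hence
$$N\cong N_0\oplus\Phi,$$
where $N_0$ is a finite-dimensional third syzygy of $\Lambda$ and $\Phi$ is a free bimodule of countably infinite rank.

### (a) Necessity

Let $A$ be a model. Define a morphism $\varphi\colon C\to\tau A$ as follows. Send each $v_i$ to a cocycle representing its class in $\Lambda=H^0A$. Each $\varphi(r_i)$ is then a coboundary, so we can choose $\varphi(w_i)$ with $d\varphi(w_i)=\varphi(r_i)$. Since $r_{s+1}=0$, we may take $\varphi(w_{s+1})$ to represent a generator of $H^{-1}A$. Then the bimodule map
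$$g=H^{-1}\varphi\colon N\to H^{-1}A$$
is surjective.

Consider the induced map $K(C)\to K(\tau A)$. Its source is a bounded complex of free bimodules. Its target has finite projective dimension by Proposition 6, since Lemma 5(c), with $\psi$ the identity, shows that $(\tau A)_t$ is a model.

By (5) and Lemma 3, both complexes have cohomology only in degrees $0$ and $-2$. The map is the identity on $H^0$ and is $g$ on $H^{-2}$. So its cone is isomorphic to $(\ker g)[3]$. By (S1), $\ker g$ is projective and injective. Thus $g$ is a split surjection with projective kernel, and in particular a stable isomorphism. Since $N$ is stably isomorphic to $N_0$, this proves (a).

### (b) Existence

Let $L$ be invertible and stably isomorphic to $N_0$. Then $N_0\oplus P\cong L\oplus Q$ for some finite-dimensional projective bimodules $P$ and $Q$. The Eilenberg swindle gives $P\oplus\Phi\cong\Phi\cong Q\oplus\Phi$, so $N\cong L\oplus\Phi$.

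Fix a split surjection $p\colon N\to L$ with free kernel. Choose cocycles $z_1,z_2,\ldots\in C^{-1}$ whose classes form a bimodule basis of $\ker p$. Adjoin free variables to kill them:
$$B=C\langle x_1,x_2,\dots\rangle,\qquad|x_i|=-2,\quad dx_i=z_i.$$
Then $H^{-1}B=N/\ker p=L$, and $C\to B$ induces $p$ on $H^{-1}$. By Lemma 4,
$$K(B)=(F_3\to F_2\to F_1\to F_0),$$
where $F_3$ is free on the $x_i$, and $x_i\mapsto-\partial z_i$. This differential is injective, because the classes $[z_i]$ are a basis of $\ker p$ and $\partial$ is injective on $N$.

So $B$ is polynomial by Lemma 3(b). Since $K(B)$ is a bounded complex of free bimodules, $B_t$ is a model by Proposition 6. By Lemma 5(a), $H^{-1}B_t\cong L$.

### (c) Uniqueness

Keep $L$, $p$ and $B$ as in (b). Let $A$ be any model with $H^{-1}A\cong L$, and identify these bimodules. We show that $A$ is Morita equivalent to $B_t$.

Take $\varphi$ and $g$ as in (a). Both $g$ and $p$ are stable isomorphisms $N\to L$, so they differ by a unit of the stable endomorphism ring of $L$. This unit lifts to an automorphism $\alpha$ of $L$. Indeed, $\operatorname{End}_{\Lambda^e}(L)$ is isomorphic to the centre of $\Lambda$, a finite product of local rings, and units lift from every quotient of such a ring.

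Thus $\alpha p-g$ factors through a projective, hence injective, bimodule. It therefore extends along the injection $\partial$ in (5):
$$\alpha p-g=h\partial\qquad\text{for some bimodule map }h\colon F_2\to L.$$
Choose cocycles $c_i\in A^{-1}$ representing $h(w_i)$. Define a new morphism $\psi\colon C\to\tau A$ by
$$\psi(v_i)=\varphi(v_i),\qquad\psi(w_i)=\varphi(w_i)+c_i.$$
A cocycle of degree $-1$ in $C$ has the form $z=\sum_j a_jw_{i_j}b_j$ with $a_j,b_j\in C^0$. For such a cocycle,
$$[\psi(z)-\varphi(z)]=\sum_j\bar a_j\,h(w_{i_j})\,\bar b_j=h(\partial z).$$
Hence $H^{-1}\psi=g+h\partial=\alpha p$.

In particular, each $\psi(z_i)$ is a coboundary. Choosing $\psi(x_i)\in A^{-2}$ with $d\psi(x_i)=\psi(z_i)$ extends $\psi$ to a morphism $B\to\tau A$. On $H^{-1}$ this extension is the automorphism $\alpha$. By Lemma 5(c), $A$ is Morita equivalent to $B_t$.

This proves Theorem 2, and with it Theorem 1. ∎

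## 6. Two remarks

**The field.** Perfectness was used once, at the end of Proposition 6, to know that $(\Lambda/\operatorname{rad}\Lambda)^e$ is semisimple. So the proof works over any field if $\Lambda/\operatorname{rad}\Lambda$ is separable. The existence statement (b) needs no such hypothesis.

**An example.** Let $\Lambda=k[v]/(v^2)$ and $B=k\langle v,w\rangle$ with $dw=v^2$. By Lemma 4, $K(B)$ consists of the first three terms of the usual periodic bimodule resolution of $\Lambda$. So $H^{-1}B$ is invertible, with generator $t=[vw-wv]$ satisfying $tv=-vt$. By Lemma 3, $H^*B=\Lambda[t;\sigma]$ with $\sigma(v)=-v$. By Proposition 6, $B_t$ is an enhancement of $\operatorname{proj}\Lambda$. Here the trivial relations and the variables $x_i$ are unnecessary. In general they are what allows us to start from an arbitrary presentation.
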